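\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\def\qed{\ifvmode\mbox{ }\else\unskip\fi\hskip 1em plus 10fill$\Box$}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\title{Shortening Hamilton cycles and the exact threshold for pancyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a Hamiltonian graph with $n$ vertices and independence number at most $k$.
Keevash and Sudakov asked whether $G$ must contain a cycle of length $n-1$ once $n$ is a large constant multiple of $k$. The best known bound was quadratic in $k$. We prove that $n \ge Ck\log^4 k$ is enough, which answers their question up to a polylogarithmic factor and gives cycles of all lengths from $Ck\log^4 k$ to $n$.
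We use this to solve exactly, for large $k$, a problem posed by Erd\H{o}s in 1972: if $n \ge 2k^2-2k+2$ then $G$ is pancyclic, and this bound cannot be lowered. We also show that $n \ge k^2$ already forces cycles of all lengths from $2k+1$ to $n$.
\end{abstract}

\section{Introduction}

A graph on $n$ vertices is {\em Hamiltonian} if it has a cycle of length $n$, and {\em pancyclic} if it has cycles of all lengths from $3$ to $n$. Bondy \cite{B} suggested that conditions which force the first property should usually force the second. A much studied test case is the theorem of Chv\'atal and Erd\H{o}s \cite{CE} that a graph is Hamiltonian if its connectivity $\kappa(G)$ is at least its independence number $\alpha(G)$. Keevash and Sudakov \cite{KS} proved that $\kappa(G) \ge 600\alpha(G)$ implies pancyclicity. After work of Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS2}, Letzter \cite{L} showed that $\kappa(G)>\alpha(G)$ suffices for large graphs, and the case of equality was recently treated by Liu, Yang and Zeng \cite{LYZ}.

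Less is understood when we are given only a Hamilton cycle and a bound $\alpha(G) \le k$. In 1972 Erd\H{o}s \cite{E} asked how large $n$ must then be to make $G$ pancyclic, and proved that $n>4k^4$ is sufficient. This was reduced to $O(k^3)$ by Keevash and Sudakov \cite{KS}, to $O(k^{7/3})$ by Lee and Sudakov \cite{LS}, and to $O(k^{11/5})$ by Dankovics \cite{D}. Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS1} then obtained the asymptotically optimal bound $(2+o(1))k^2$.

A basic step in this line of work is to remove exactly one vertex from a cycle. Keevash and Sudakov singled out this step, and asked whether $n \ge Ck$ guarantees a cycle of length $n-1$ for some absolute constant $C$. The cycle $C_{2k+1}$ shows that nothing better than a linear bound is possible. To our knowledge the best previous result is that of \cite{DMS1}, which requires $n>2k^2+2k$. Our main theorem gives a bound that is nearly linear.

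\begin{theo}\label{main}
There is an absolute constant $C$ such that the following holds for all $k \ge 2$. If $P$ is a path with at least $Ck\log^4 k$ vertices in a graph $G$ with $\alpha(G) \le k$, then $G[V(P)]$ contains a path with the same ends as $P$ and exactly one vertex fewer.
In particular, a Hamiltonian graph with $n$ vertices and independence number at most $k$ has a cycle of length $\ell$ whenever $Ck\log^4 k \le \ell \le n$.
\end{theo}

Thus long cycles appear far below the threshold for pancyclicity. This leaves enough room to determine that threshold exactly.

\begin{theo}\label{exact}
If $k$ is sufficiently large then every Hamiltonian graph $G$ with $\alpha(G) \le k$ and at least $2k^2-2k+2$ vertices is pancyclic.
\end{theo}

We deduce Theorem \ref{exact} from a result that describes the obstruction. Call a graph a {\em ring} if its vertex set can be partitioned into non-empty sets $T_0,\dots,T_{2k}$ such that each $T_i \cup T_{i+1}$ is a clique, with indices modulo $2k+1$.

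\begin{theo}\label{spectrum}
Let $k$ be sufficiently large and let $G$ be a Hamiltonian graph with $\alpha(G) \le k$ and $n \ge k^2$ vertices. Then $G$ has a cycle of length $\ell$ for all $2k+1 \le \ell \le n$. It also has a cycle of length $2k$, unless it is a ring.
\end{theo}

The following example shows that the bound in Theorem \ref{exact} and the value $2k+1$ in Theorem \ref{spectrum} are best possible. Take a ring with no edges besides those required, in which $T_1,T_3,\dots,T_{2k-1}$ have size $2k-3$ and the other $k+1$ sets are single vertices. This graph is Hamiltonian and has independence number $k$. It has $2k^2-2k+1$ vertices, one more than the construction of Erd\H{o}s described in \cite{KS,DMS1}. A cycle meeting every $T_i$ has length at least $2k+1$. Any other cycle lies in some $T_{i-1} \cup T_i \cup T_{i+1}$ with $i$ odd, and so has length at most $2k-1$. Hence there is no cycle of length $2k$.

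To prove Theorem \ref{main} we reroute $P$ along sequences of overlapping chords. These are the `special sequences' of \cite{DMS1}, where a single sequence is closed up by one further chord. We instead run two sequences side by side, and must show that they can be brought together again without colliding. For this we construct a random walk on the chords that satisfies a Poincar\'e inequality with respect to $P$, and study the largest entries of a weighted Green's function. A short combinatorial argument then ensures that the pieces form a single path.

Section 2 contains the tools that we need, the theorems are proved in Section 3, and Section 4 mentions some open problems. We have not tried to optimise constants.

\medskip
\nib{Notation.}
We write $[n]=\{1,\dots,n\}$, and $\alpha(X)$ for the independence number of the induced subgraph $G[X]$. The length of a path or cycle is its number of edges, and $|Z|$ is the length of a cycle $Z$. A single vertex counts as a path. Logarithms are natural unless a base is shown.

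\section{Preliminaries}

\subsection{Paths and cycles}

Besides Menger's theorem, we use the following known results.

\begin{theo}[Gallai and Milgram \cite{GM}]\label{gm}
The vertex set of any orientation of a graph $G$ can be partitioned into at most $\alpha(G)$ directed paths.
\end{theo}

\begin{theo}\label{conn}
Let $G$ be a $\kappa$-connected graph, where $\kappa \ge 2$.
\begin{itemize}
\item[(i)] {\rm (Chv\'atal and Erd\H{o}s \cite{CE})} If $\kappa>\alpha(G)$ then any two vertices are the ends of a Hamilton path.
\item[(ii)] {\rm (Kouider \cite{K})} The vertices of $G$ can be covered by $\lceil \alpha(G)/\kappa \rceil$ cycles.
\end{itemize}
\end{theo}

\begin{lemma}[Verstra\"ete \cite{V}, implicit in \cite{BS}]\label{theta}
Let $\Theta$ consist of a cycle and one chord, and let $(A,B)$ be a partition of $V(\Theta)$ into non-empty sets. Then $\Theta$ has a path from $A$ to $B$ of every positive length less than $|V(\Theta)|$, unless $\Theta$ is bipartite with parts $A$ and $B$.
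\end{lemma}

\subsection{Ramsey numbers}

Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} proved that
$$r(C_\ell,K_s) \le \big((\ell-2)(s^{1/x}+2)+1\big)(s-1), \qquad \mbox{where } x=\lfloor (\ell-1)/2 \rfloor.$$
Keevash, Long and Skokan \cite{KLS} proved that $r(C_\ell,K_s)=(\ell-1)(s-1)+1$ when $s \ge 3$ and $\ell \ge C_0\log s/\log\log s$, for an absolute constant $C_0$. We need these results in the following form.

\begin{prop}\label{ramsey}
Suppose $k$ is large, $\alpha(G) \le k$ and $G$ has no cycle of length $\ell$.
\begin{itemize}
\item[(i)] If $\ell \ge \log k$ then $|X| \le (\ell-1)\alpha(X)$ for every $X \sub V(G)$.
\item[(ii)] If $3 \le \ell<\log k$ then $|V(G)| \le (k+2)^2$.
\end{itemize}
\end{prop}

\nib{Proof.} Part (i) is the second result above, and for $\ell \ge 5$ part (ii) follows from the first. Let $n=|V(G)|$. If $\ell=3$ then all degrees are at most $k$, so $n \le k(k+1)$. If $\ell=4$ then no two vertices have two common neighbours, so the average degree is at most $\sqrt n+1$. Tur\'an's theorem then gives $k \ge n/(\sqrt n+2) \ge \sqrt n-2$. \qed

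\subsection{Flows}

Fix $d=2^{12}$. A {\em flow} on $[n]$ is a non-negative $n \times n$ matrix $Q$ with entries at most $1/d$ and row and column sums at most $1$, such that $Q(x,y)=0$ unless $x<y$. Put
$$r(x)=1-\sum_y Q(x,y), \qquad c(y)=1-\sum_x Q(x,y), \qquad \Delta(Q)=\sum_x r(x)=\sum_y c(y).$$
The {\em energy} of a function $f:[n] \to \mathbb{R}$ is
\begin{align*}
\cE_Q(f) &= \sum_{x,y} Q(x,y)\big(f(x)-f(y)\big)^2+\sum_x \big(r(x)+c(x)\big)f(x)^2\\
&= 2\sum_x f(x)\big(f(x)-Qf(x)\big).
\end{align*}
It is affine in $Q$, and is unchanged if $Q$ is replaced by its transpose.

A flow defines a random walk, which moves from $x$ to $y$ with probability $Q(x,y)$ and stops at $x$ with probability $r(x)$. A {\em route} from $x$ to $z$ is an increasing sequence $\gamma=(x_0,\dots,x_j)$ with $j \ge 0$, $x_0=x$ and $x_j=z$. Its weight is $\omega(\gamma)=\prod_i Q(x_{i-1},x_i)$. Let $H(x,z)$ be the total weight of the routes from $x$ to $z$. Then $H=(I-Q)^{-1}$, and $H(x,z)$ is the probability that the walk started at $x$ visits $z$.

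\begin{lemma}\label{hit}
For any flow we have $H(x,z) \le 1/8$ whenever $x \ne z$.
\end{lemma}

\nib{Proof.} Fix $x$ and write $g(v)=H(x,v)$. Let $u(x)=0$, and $u(v)=\max\{g(v)-1/16,0\}$ for $v \ne x$. For $v \ne x$ we have $g(v)=Q(x,v)+\sum_{y \ne x} g(y)Q(y,v)$. As column sums are at most $1$, this gives $u(v) \le Q(x,v)+\sum_y u(y)Q(y,v)$. Multiplying by $u(v)$ and summing, we obtain
\begin{equation}\label{eq:u}
\|u\|_2^2 \le d^{-1/2}\|u\|_2+\sum_{y,v} Q(y,v)u(y)u(v).
\end{equation}

Let $S$ be a subset of the support of $u$. The walk passes any position $\tau$ at most once, so $\sum_{y<\tau \le v} g(y)Q(y,v) \le 1$. Since $g>1/16$ on $S$, summing over $\tau \in S$ gives
$$\sum_{y,v \in S} Q(y,v)\,|S \cap (y,v]| \le 16|S|.$$
So the pairs with $|S \cap (y,v]|>256$ have total $Q$-weight at most $|S|/16$. The other pairs have total weight at most $256|S|/d=|S|/16$. Hence $\sum_{y,v \in S}Q(y,v) \le |S|/8$. Applying this to the sets $S=\{v: u(v)^2>s\}$ and integrating over $s>0$, we find that
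$$\sum_{y,v} Q(y,v)\min\{u(y),u(v)\}^2 \le \|u\|_2^2/8.$$
The same sum with a maximum in place of the minimum is at most $2\|u\|_2^2$. By Cauchy--Schwarz, the last term of (\ref{eq:u}) is at most $\|u\|_2^2/2$. Therefore $\|u\|_2 \le 2d^{-1/2}=1/32$, and the lemma follows. \qed

\subsection{Probability}

\begin{prop}\label{gauss}
Let $u$ be a centred Gaussian vector.
\begin{itemize}
\item[(i)] If $\xi$ is a linear form in $u$ then $\mathbb{P}(\xi^2>8\log n \cdot \mathbb{E}\xi^2) \le 2n^{-4}$.
\item[(ii)] If $Z$ is a sum of squares of linear forms in $u$ then $\mathbb{P}(Z \ge \mathbb{E}Z/2) \ge 1/12$.
\end{itemize}
\end{prop}

\nib{Proof.} Part (i) is the usual tail bound. For (ii), Cauchy--Schwarz and the identity $\mathbb{E}\xi^4=3(\mathbb{E}\xi^2)^2$ give $\mathbb{E}Z^2 \le 3(\mathbb{E}Z)^2$, and we apply the Paley--Zygmund inequality. \qed

\section{Proofs}

We begin with three lemmas that together give Theorem \ref{main}. In all three, $n$ is larger than a suitable absolute constant, and $G$ is a graph on $[n]$ with $\alpha(G) \le k$ that contains the path $P=1,2,\dots,n$.

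Set $m=15$. Define a digraph $D$ on $[n]$ by
$$x \to y \quad \mbox{if $y \ge x+m$ and $x$ is adjacent to $y+1$ in $G$.}$$
An arc $x \to y$ records that a loose end at $x$ can be moved to $y$, by adding the chord from $x$ to $y+1$ and deleting the edge between $y$ and $y+1$.

A {\em window} is a set of $m$ consecutive integers in $[n]$. A pair of disjoint windows $(W,W')$, with $W$ before $W'$, is {\em linked} if for any two vertices $a,b \in W$ and any two vertices $a',b' \in W'$ there are two vertex-disjoint directed paths in $D$ from $\{a,b\}$ to $\{a',b'\}$.

The first lemma is the only one of the three that uses the independence number directly. The idea of handling many test functions at once through a random projection is borrowed from the cut-matching game of Khandekar, Rao and Vazirani \cite{KRV}. We write
$$\cE_P(f)=\sum_{v=2}^n \big(f(v)-f(v-1)\big)^2 \qquad \mbox{and} \qquad L=2^{10}\log n.$$

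\begin{lemma}\label{poincare}
There is a flow $Q$ supported on the arcs of $D$ such that $\Delta(Q) \le C_1k\log n$ and $\cE_P(f) \le L\,\cE_Q(f)$ for all $f:[n] \to \mathbb{R}$. Here $C_1$ is an absolute constant.
\end{lemma}

\nib{Proof.} Let $\mathcal{Q}$ be the compact convex set of flows supported on $D$ with $\Delta(Q) \le C_1k\log n$. We first prove the following statement about a single function.

\medskip
\noindent $(\dagger)$ \ For every $u:[n] \to \mathbb{R}$ there is $Q \in \mathcal{Q}$ with $\cE_P(u) \le 64\,\cE_Q(u)$.
\medskip

For $v \ge 2$ put $\delta(v)=|u(v)-u(v-1)|$, and call $v$ {\em active} if $\delta(v)>\frac1n \max \delta$. The active vertices contribute at least half of $\cE_P(u)$. For active $v$, let $h(v)$ be the integer power of $2$ with $2h(v) \le \delta(v)<4h(v)$. Partition the active vertices into classes according to $h(v)$ and the residue of $\lfloor u(v)/h(v) \rfloor$ modulo $6$. Put all other vertices, including $1$, in one further class. There are $O(\log n)$ classes.

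Suppose $x$ and $w$ are active and lie in the same class, and let $h=h(x)=h(w)$. Then $u(x)-u(w)$ is within $h$ of a multiple of $6h$, whereas $u(w)-u(w-1)$ is at distance at least $2h$ from every such multiple. Hence
\begin{equation}\label{eq:gap}
|u(x)-u(w-1)| \ge h.
\end{equation}

Let $G'$ consist of the edges $xw$ of $G$ with $|x-w|>m$, each oriented towards its larger end. Considering residues modulo $m+1$ shows that $\alpha(G') \le (m+1)k$. In each class, apply Theorem \ref{gm} to $G'$ a total of $d$ times, each time deleting the edges used. The graph of previously deleted edges always has maximum degree less than $2d$, and so is $2d$-colourable. We therefore obtain $d$ edge-disjoint partitions of the class, each into at most $2d(m+1)k$ increasing paths.

For $1 \le i \le d$, define a $0/1$ matrix $M_i$ by setting $M_i(x,w-1)=1$ whenever $xw$, with $x<w$, is an edge in the $i$th partition of some class. This matrix is supported on $D$ and has at most one $1$ in each row and column. Define $r$, $c$, $\Delta$ and $\cE$ for $M_i$ just as for flows. Then $\Delta(M_i)$ is the total number of paths, which is $O(k\log n)$.

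Consider an active vertex $v$. If $v$ lies on an edge of the $i$th partition then by (\ref{eq:gap}) this edge contributes at least $h(v)^2 \ge \delta(v)^2/16$ to $\cE_{M_i}(u)$, and we assign half of this contribution to $v$. Otherwise $r(v)=c(v-1)=1$, and we assign to $v$ the terms
$$r(v)u(v)^2+c(v-1)u(v-1)^2 \ge \delta(v)^2/2.$$
Nothing is assigned twice, so $\cE_{M_i}(u) \ge \cE_P(u)/64$. The $M_i$ have disjoint supports, so their average is a flow. It satisfies $(\dagger)$ if $C_1$ is large enough.

Now let $\Sigma$ be a positive semidefinite matrix of trace $1$, and let $u$ be a centred Gaussian vector with covariance $\Sigma$. There are at most $n^2$ linear forms $\xi$ of the shape $u(x)$ or $u(x)-u(y)$. By Proposition \ref{gauss}, there is an outcome $u_0$ for which $\cE_P(u_0) \ge \frac12\mathbb{E}\,\cE_P(u)$ and each of these forms satisfies $\xi^2 \le 8\log n \cdot \mathbb{E}\xi^2$. Apply $(\dagger)$ to $u_0$. As $\cE_Q$ is a non-negative combination of squares of these forms, the resulting $Q \in \mathcal{Q}$ satisfies
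$$\mathbb{E}\,\cE_P(u) \le 2\,\cE_P(u_0) \le 128\,\cE_Q(u_0) \le L\,\mathbb{E}\,\cE_Q(u).$$
The quantity $\mathbb{E}[L\,\cE_Q(u)-\cE_P(u)]$ is affine in each of $Q$ and $\Sigma$, and both range over compact convex sets. By the minimax theorem, a single $Q \in \mathcal{Q}$ makes it non-negative for all $\Sigma$. Taking $\Sigma=ff^{T}/\|f\|_2^2$ proves the lemma. \qed

\medskip
Next we use this flow to find linked windows. We shall define a kernel $F$ whose nearly maximal entries cannot be separated by a single vertex. The inequality in Lemma \ref{poincare} will show that such entries fill an entire $m \times m$ block.

\begin{lemma}\label{link}
There is an absolute constant $C_2$ such that any family of at least $C_2k\log^4 n$ disjoint windows contains a linked pair.
\end{lemma}

\nib{Proof.} Let $B$ be the union of the windows in the family. Let $Q$ be given by Lemma \ref{poincare} and write $\Delta=\Delta(Q)$. Set
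$$p=5\log n \qquad \mbox{and} \qquad \eps_0=\frac{1}{512m^3Lp}.$$
For a route $\gamma$, let $N(\gamma)$ be the number of its vertices in $B$. For $\eps \ge 0$ define
$$F(x,z)=\sum_\gamma \omega(\gamma)\big((1+\eps)^{N(\gamma)}-1\big),$$
where the sum is over all routes from $x$ to $z$.

We claim that we can choose $\eps \in (0,\eps_0]$ so that the largest entry of $F$ is exactly $1/8$. Start the random walk at $x$ with probability $c(x)/\Delta$. The row vector $c$ equals $\mathbf{1}^T(I-Q)$, so $\sum_x c(x)H(x,v)=1$ for all $v$. Thus each vertex is visited with probability $1/\Delta$, and the route $\gamma$ traced by the walk has $\mathbb{E}N(\gamma)=|B|/\Delta$. By Jensen's inequality,
$$(1+\eps)^{|B|/\Delta}-1 \le \mathbb{E}\big[(1+\eps)^{N(\gamma)}-1\big]
=\frac1\Delta\sum_{x,z}c(x)F(x,z)r(z) \le n\max F.$$
We have $|B|/\Delta \ge (C_2/C_1)\log^3 n$ and $\eps_0=\Theta(\log^{-2}n)$. So if $C_2$ is large then $\max F \ge 1$ when $\eps=\eps_0$. Since $F=0$ when $\eps=0$, the claim follows by continuity. Fix such an $\eps$.

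Removing the first vertex of a route gives
\begin{equation}\label{eq:rec}
F(x,z)=\begin{cases}
\sum_y Q(x,y)F(y,z) & \mbox{if } x \notin B,\\
(1+\eps)\sum_y Q(x,y)F(y,z)+\eps H(x,z) & \mbox{if } x \in B.
\end{cases}
\end{equation}
Removing the last vertex gives the analogous recursion in $z$, with $Q$ transposed. If $F(x,z)$ is maximal and $x \notin B$ then $F(y,z)$ is maximal for some $y>x$. Repeating this, and then arguing in the same way with $z$, we see that the maximum is attained in $B \times B$. Put $\Phi(x,z)=F(x,z)^{p/2}$. Then
\begin{equation}\label{eq:S}
S:=\sum_{x,z \in B}\Phi(x,z)^2 \ge 8^{-p}.
\end{equation}

Now we bound the energy of a column. Fix $z \in B$ and let $f=F(\cdot,z)$ and $\phi=\Phi(\cdot,z)$. By convexity, $Q\phi \ge (Qf)^{p/2}$ pointwise. There are three kinds of vertex $x$.
\begin{itemize}
\item If $x \notin B$ then (\ref{eq:rec}) gives $Q\phi(x) \ge \phi(x)$.
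\item If $x \in B$ and $f(x) \ge 1/16$ then (\ref{eq:rec}) gives $Qf(x) \ge f(x)-2\eps \ge (1-32\eps)f(x)$, so $Q\phi(x) \ge (1-16p\eps)\phi(x)$.
\item If $x \in B$ and $f(x)<1/16$ then $\phi(x)(\phi(x)-Q\phi(x)) \le 16^{-p}$.
\end{itemize}
Consequently
$$\cE_Q(\phi)=2\sum_x \phi(x)\big(\phi(x)-Q\phi(x)\big) \le 32p\eps\sum_{x \in B}\phi(x)^2+2n16^{-p}.$$
The same estimate holds for the rows $\Phi(x,\cdot)$ with $x \in B$. Lemma \ref{poincare} now gives
\begin{equation}\label{eq:T}
T:=\sum_{z \in B}\cE_P(\Phi(\cdot,z))+\sum_{x \in B}\cE_P(\Phi(x,\cdot)) \le 64Lp\eps S+4Ln^216^{-p}.
\end{equation}

The set $B \times B$ is partitioned into blocks $W \times W'$, where $W$ and $W'$ are windows of the family. Suppose that every block contains an entry with $F<1/16$. Any other entry of the block can be reached from this one in fewer than $2m$ horizontal and vertical steps. By Cauchy--Schwarz, every entry of the block has $\Phi^2 \le 2 \cdot 16^{-p}+4mT'$, where $T'$ is the part of $T$ coming from adjacent entries within that block. Summing over all entries and using (\ref{eq:T}) and $\eps \le \eps_0$, we get
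$$S \le 2n^216^{-p}+4m^3T \le S/2+18m^3Ln^216^{-p}.$$
As $2^p>n^3$ and $n$ is large, this contradicts (\ref{eq:S}).

So there is a block $W \times W'$ on which $F \ge 1/16$. In particular $D$ has a directed path from each $x \in W$ to each $z \in W'$. The diagonal entries of $F$ are at most $\eps$, so $W \ne W'$, and $W$ comes before $W'$.

Suppose that a vertex $v \notin \{x,z\}$ lies on every directed path from $x$ to $z$. Split each route of positive weight at $v$, and use the identity $ab-1=(a-1)(b-1)+(a-1)+(b-1)$. By Lemma \ref{hit} we obtain
$$F(x,z) \le F(x,v)F(v,z)+F(x,v)H(v,z)+H(x,v)F(v,z) \le \frac{3}{64}<\frac{1}{16}.$$
Hence no pair $(x,z) \in W \times W'$ has such a vertex $v$.

Finally, suppose that for some $a \ne b$ in $W$ and $a' \ne b'$ in $W'$ the two disjoint paths do not exist. By Menger's theorem, one vertex $v$ meets all paths from $\{a,b\}$ to $\{a',b'\}$. Choosing $x \in \{a,b\} \sm \{v\}$ and $z \in \{a',b'\} \sm \{v\}$ gives a contradiction. So $(W,W')$ is linked. \qed

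\medskip
Rerouting $P$ along two disjoint paths of $D$ may produce a path and a cycle, depending on how they interleave, and we have no control over this. The next lemma shows that two consecutive links leave enough freedom to avoid the problem.

\begin{lemma}\label{junction}
If $(W_0,W_1)$ and $(W_1,W_2)$ are linked pairs of windows then $G$ has a path from $1$ to $n$ that misses exactly one vertex.
\end{lemma}

\nib{Proof.} Suppose there is no such path. A {\em system} with front $j$ is a pair of vertex-disjoint paths in $G[\{1,\dots,j\}]$ whose four ends are labelled as follows: the {\em origin}, which is the vertex $1$, the {\em front}, which is the vertex $j$, a {\em left port} and a {\em right port}. A path with only one vertex carries two labels. The {\em type} of the system is left, right or front, according to the label at the other end of the path from the origin. Its {\em defect} is the number of vertices of $[j]$ that it does not cover.

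We can always {\em advance} the front along $P$, which changes neither type nor defect. We have two further moves. Let $X$ be one of the two ports and $Y$ the other, suppose the vertex $x$ at port $X$ is adjacent to $w$, and let $e \in \{0,1\}$.
\begin{itemize}
\item An {\em $e$-down move at $w$} is possible if $j \le w-1-e$. Advance the front to $w-1-e$ and add the edge $xw$. The new front is $w$, and the vertex $w-1-e$ becomes port $X$. This move interchanges the types $X$ and front, and fixes the type $Y$.
\item An {\em $e$-up move at $w$} is possible if $j \le w-1$ and the type is not $Y$. Advance the front to $w$ and add the edge $xw$. As the type is not $Y$, this joins the two paths into one path from the origin to port $Y$. Start a new path with the single vertex $w+1+e$, which becomes both port $X$ and the front. The new type is $Y$.
\end{itemize}
Both moves increase the defect by $e$.

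Suppose $(W,W')$ is linked, and we are given a system with front $\max W$ and distinct ports $a,b \in W$. Let $s<t$ satisfy $s-1,t-1 \in W'$. Fix two disjoint paths in $D$ from $\{a,b\}$ to $\{s-1,t-1\}$. Every arc of $D$ advances by at least $m$, so all internal vertices of these paths lie strictly between $W$ and $W'$. Take the internal vertices $v$ in increasing order, and for each one make a $0$-down move at $v+1$, using the port situated at the predecessor of $v$ on its path. At the end the ports are at the penultimate vertices of the two paths. Interchange their names if necessary, so that the left port is adjacent to $s$ and the right port to $t$, and advance the front to $\min W'$. We call this {\em transporting} the system to $(s,t)$. It preserves the defect, and acts on types by a permutation that depends only on the two chosen paths and on which of $a,b$ is the left port.

\medskip
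\noindent $(\ast)$ \ Suppose two systems have fronts in $W_1$, the same left port $a \in W_1$, the same right port $b \in W_1 \sm \{a\}$, and the same defect $e \in \{0,1\}$. Then they have the same type.
\medskip

Suppose not. Advance both fronts to $\max W_1$, and transport both systems in the same way to $(s,s+2-e)$, where $s=\min W_2+1$. Their types are still different, so one of them does not have type right. In that system, advance the front to $s$ and join $s$ to the left port. This gives a single path from $1$ to the right port. Continue it to $s+2-e$ and then along $P$ to $n$. The resulting path misses $e+(1-e)=1$ vertex. This contradiction proves $(\ast)$.

Let $a_0=\min W_0$. The paths $1,\dots,a_0$ and $a_0+1,\dots,\max W_0$ form a system of defect $0$ with ports $a_0$ and $a_0+1$. Write $W_1=\{z,\dots,z+14\}$. For each
$$s \in \{z+2,z+4,z+6\} \qquad \mbox{and} \qquad t \in \{z+10,z+12,z+14\},$$
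transport this system to $(s,t)$. Call the result $S_{s,t}$. It has front $z$ and defect $0$.

We claim that for each $t$, at least two of the three systems $S_{s,t}$ have type right. Otherwise there are $s<s'$ such that neither $S_{s,t}$ nor $S_{s',t}$ has type right. Write $s'=s+2+2e$ with $e \in \{0,1\}$. Using the left port, make an $e$-up move at $s$ in $S_{s,t}$ and an $e$-down move at $s'$ in $S_{s',t}$. Both systems now have left port $s+1+e$ and defect $e$. The first has type right and the second does not. Next make a $0$-down move at $t$ with the right port in both. The two systems then have the same ports in $W_1$ and different types, contrary to $(\ast)$.

Similarly, for each $s$, at least two of the three systems $S_{s,t}$ have type front. Otherwise there are $t$ and $t'=t+2+2e$, with $e \in \{0,1\}$, such that neither $S_{s,t}$ nor $S_{s,t'}$ has type front. Make a $0$-down move at $s$ with the left port in both, after which neither has type left. Using the right port, make an $e$-up move at $t$ in the first and an $e$-down move at $t'$ in the second. Both now have ports $s-1$ and $t+1+e$ and defect $e$. The first has type left and the second does not, again contrary to $(\ast)$.

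Among our nine systems we have found six of type right and six of type front, which is impossible. \qed

\medskip
\nib{Proof of Theorem \ref{main}.}
It is enough to shorten a subpath of $P$, so we may assume that $P=1,\dots,n$ is a Hamilton path of $G$ with $n=\lceil Ck\log^4 k \rceil$. If $C$ is large then $[n]$ contains a family of at least $2C_2k\log^4 n$ disjoint windows. Suppose no window of the family is both the first member of a linked pair and the second member of another. Then at least half of the windows are never first, or at least half are never second. Either half contradicts Lemma \ref{link}. So Lemma \ref{junction} applies and gives the required path. To shorten a cycle by one vertex, delete an edge, shorten the remaining path and restore the edge. Repeating this gives the second statement. \qed

\medskip
For Theorem \ref{spectrum} we need small highly connected subgraphs. The next lemma finds them using breadth first search, in the manner of \cite{EFRS,KLS,V}, and a minimality argument like that of Mader \cite{M}. From now on $k$ is large and $\kappa=\lfloor k/16 \rfloor$. A {\em hub} is a set $U$ such that $G[U]$ is $\kappa$-connected, $|U| \le 2k^{1.01}$ and $\alpha(U) \le k^{0.02}$.

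\begin{lemma}\label{hub}
Suppose $\alpha(G) \le k$ and $G$ has no cycle of length $\ell$, where $2k \le \ell \le k^{1.01}$.
\begin{itemize}
\item[(i)] Every set $X$ of vertices with $k^2/2 \le |X| \le k^2$ contains a hub.
\item[(ii)] Let $x,y$ be distinct vertices of a hub $U$, and let $A \sub U \sm \{x,y\}$ have size at most $\kappa/2$. Then $G[U \sm A]$ has a path from $x$ to $y$ of every length between $k^{0.03}$ and $\kappa/3$.
\end{itemize}
\end{lemma}

\nib{Proof.} Grow a breadth first search tree in $G[X]$ with levels $N_0,N_1,\dots$, and let $i$ be least with $|N_{i+1}| \le 2|N_i|$. Then $i \le \log_2|X|$ and $|N_0 \cup \dots \cup N_{i+1}| \le 4|N_i|$. Record $N_i$, delete $N_0 \cup \dots \cup N_{i+1}$, and repeat until no vertices remain. The recorded sets cover at least $k^2/8$ vertices. There are no edges between them, so their independence numbers have sum at most $k$. Hence one of them, say $Y$, has $|Y| \ge 2\kappa\alpha(Y)$.

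We claim that every cycle in $G[Y]$ has length at most $\ell+1$. Suppose $O$ is a longer cycle. Let $v$ be the last common ancestor of $V(O)$ in the tree that produced $Y$, and let $h$ be its distance in the tree from $V(O)$. Then $1 \le h \le 2\log_2 k$. Choose a child of $v$ with a descendant on $O$, let $A$ be the set of its descendants on $O$, and let $B=V(O) \sm A$. Since $|O| \ge 2k+2$, the cycle has a chord. If $O$ alternates between $A$ and $B$ then $|A|>k$, so we can choose the chord inside $A$. By Lemma \ref{theta}, $G[Y]$ has a path from $A$ to $B$ of length $\ell-2h$. The tree completes it to a cycle of length $\ell$, and this contradiction proves the claim.

Let $U \sub Y$ be a minimal non-empty set with $|U|>2\kappa\alpha(U)-\kappa$. In particular $|U|>\kappa\alpha(U)$. Suppose that deleting at most $\kappa$ vertices splits $U$ into non-empty sets $U_1,U_2$ with no edges between them. Then minimality gives
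$$|U| \le \kappa+(2\kappa\alpha(U_1)-\kappa)+(2\kappa\alpha(U_2)-\kappa) \le 2\kappa\alpha(U)-\kappa,$$
which is false. So $G[U]$ is $\kappa$-connected. If $\alpha(U)>\kappa$ then Theorem \ref{conn}(ii) gives a cycle of length at least $\kappa|U|/(2\alpha(U))>\kappa^2/2$, contrary to the claim. So $\alpha(U) \le \kappa$ and $G[U]$ is Hamiltonian. It follows that $|U| \le \ell+1$ and $\alpha(U)<(\ell+1)/\kappa \le k^{0.02}$, which proves (i).

For (ii), Theorem \ref{conn}(i) gives a Hamilton path of $G[U \sm A]$ from $x$ to $y$. It has more than $\kappa/2$ vertices. Now shorten it repeatedly by Theorem \ref{main}, applied with $\lfloor k^{0.02} \rfloor$ in place of $k$. \qed

\medskip
\nib{Proof of Theorem \ref{spectrum}.}
Suppose $G$ has no cycle of length $\ell$, where $2k \le \ell \le n$. We must show that $\ell=2k$ and $G$ is a ring. By Theorem \ref{main} we have $\ell \le k^{1.01}$, and $G$ has a cycle $O$ of length exactly $k^2$. Let $G_0=G[V(O)]$. By Lemma \ref{hub}(i) we can choose disjoint hubs in $G_0$ covering more than $k^2/2$ vertices. There are at most $17k$ of them.

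Our first aim is to find a short cycle through several hubs. Cut $O$ into at most $\sqrt k+1$ intervals, each with at most $\lceil k^{3/2} \rceil$ vertices. Choose a maximal collection of pairs $\{x_1,y_1\},\dots,\{x_R,y_R\}$ such that each pair lies in a single interval and a single hub, and different pairs use different intervals and different hubs. The used intervals and hubs contain at most $2Rk^{3/2}$ vertices. By maximality, an unused hub meets an unused interval in at most one vertex. So
$$k^2/2 \le 2Rk^{3/2}+17k(\sqrt k+1),$$
and hence $\sqrt k/5 \le R \le \sqrt k+1$.

For each $i$, add to $G_0$ a {\em bridge}, meaning a path of length $3$ from $x_i$ to $y_i$ through two new vertices. The enlarged graph has independence number at most $2k$. Replacing the part of each used interval between $x_i$ and $y_i$ by its bridge turns $O$ into a cycle through all the bridges. Shorten this cycle one vertex at a time by Theorem \ref{main} until its length is at most $k^{1.01}$. No bridge is lost in this process. Indeed, each step retains at least one new vertex of each bridge, and the new vertices have degree $2$, so the whole bridge is retained.

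Let $b=\lceil k^{0.02} \rceil$. By averaging, the final cycle has a subpath $P_1$ that begins and ends with bridges, contains exactly $b$ bridges, and has length at most $bk^{1.01}/R \le k^{0.54}$. Every other bridge can be replaced by a path in its hub that avoids $P_1$. Hence the ends of $P_1$ are joined by a path in $G_0$ avoiding the interior of $P_1$. Let $P_2=v_1 \dots v_q$ be a shortest such path. It is induced, so $q \le 2k$ and it has at most $2k^{0.02}$ vertices in any hub.

By Lemma \ref{hub}(ii), we can turn $P_1 \cup P_2$ into a cycle of $G_0$ by replacing each of its $b$ bridges by a path in the corresponding hub, of any length between $k^{0.03}$ and $\kappa/3$. Let $Z$ be a cycle obtained using the least of these lengths each time. Then $G$ has cycles of all lengths from $|Z|$ to $b\lfloor \kappa/3 \rfloor$, and $b\lfloor \kappa/3 \rfloor>\ell$. Writing $\mu=k^{0.6}$, we conclude that
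\begin{equation}\label{eq:Z}
2k \le \ell<|Z| \le q+\mu \le 2k+\mu.
\end{equation}

Thus $P_2$ contains an almost maximum independent set. We use this to show that many of its edges can be lengthened freely. Let $Y=V(G_0) \sm V(Z)$. If $X \sub Y$ has no neighbours in an independent set $I \sub V(P_2)$ then $\alpha(X) \le k-|I|$, so by Proposition \ref{ramsey}(i),
\begin{equation}\label{eq:X}
|X| \le \ell(k-|I|).
\end{equation}
Take $I$ to be the vertices of $P_2$ with odd index, and then those with even index. Each set has size at least $k-\mu$, so all but at most $2\ell\mu$ vertices of $Y$ have a neighbour in both. As $P_2$ is a shortest path, any two neighbours on $P_2$ of a vertex in $Y$ have indices differing by at most $2$. So at least $k^2/2$ vertices of $Y$ are adjacent to two consecutive vertices of $P_2$. Partition them into sets $X_i$, so that every vertex of $X_i$ is adjacent to $v_i$ and $v_{i+1}$.

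Again because $P_2$ is shortest, there is no edge between $X_i$ and $X_j$ when $j \ge i+3$. Hence $\sum_i \alpha(X_i) \le 3k$. Call the edge $v_iv_{i+1}$ {\em rich} if $G[X_i]$ has a path with at least $k/12$ vertices. By Theorem \ref{gm}, the sets $X_i$ for the other edges contain at most $k^2/4$ vertices in total. Let $\rho$ be the number of rich edges, and let $X$ be the union of their sets $X_i$. Then $|X| \ge k^2/4$. The neighbours of $X_i$ on $P_2$ lie among $v_{i-1},\dots,v_{i+2}$, so we can apply (\ref{eq:X}) to $X$ with $|I| \ge (q-4\rho)/2$. This gives $k^2/4 \le \ell(\mu+2\rho)$, and so $\rho \ge k/20$ by (\ref{eq:Z}).

\medskip
\noindent $(\star)$ \ Any cycle of $G$ that has at most one vertex outside $Z$ and contains at least $k/100$ rich edges has length greater than $\ell$.
\medskip

Indeed, such a cycle meets at most one set $X_i$. Into each of its other rich edges we can insert any number of vertices up to $k/12$ from the corresponding set. If its length were at most $\ell$, we could therefore extend it to length exactly $\ell$.

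Among the cycles $Z'$ in $G[V(Z)]$ that have length greater than $\ell$ and contain all but at most $2(|Z|-|Z'|)$ rich edges, choose a shortest. There is such a cycle, as $Z$ qualifies. By (\ref{eq:Z}), $Z'$ contains at least $\rho-2\mu \ge k/25$ rich edges. Suppose $Z'$ has a chord. One of the two cycles that the chord creates, say $Z''$, contains at least half of these rich edges, so $|Z''|>\ell$ by $(\star)$. It omits $|Z'|-|Z''|+1 \le 2(|Z'|-|Z''|)$ edges of $Z'$, which contradicts the choice of $Z'$. Thus $Z'$ is induced, and so $|Z'| \le 2k+1$. We deduce that $\ell=2k$ and $|Z'|=2k+1$.

Write $Z'=z_0z_1 \dots z_{2k}$, and let $v$ be any vertex of $G$ outside $Z'$. If $v$ had two neighbours at distance at least $3$ on $Z'$, they would give two cycles through $v$ of length at most $2k$. One of these would contain at least $k/50$ rich edges, contrary to $(\star)$. So the neighbours of $v$ on $Z'$ lie among three consecutive vertices $z_{i-1},z_i,z_{i+1}$. Moreover $v$ is adjacent to all three, since otherwise $Z'$ has an independent set of size $k$ containing no neighbour of $v$.

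Let $T_i$ consist of $z_i$ and the vertices outside $Z'$ whose neighbours on $Z'$ are $z_{i-1},z_i,z_{i+1}$. These sets partition $V(G)$. Two non-adjacent vertices of $T_i \cup T_{i+1}$, together with $k-1$ vertices of the path $Z' \sm \{z_{i-1},\dots,z_{i+2}\}$, would form an independent set of size $k+1$. So each $T_i \cup T_{i+1}$ is a clique, and $G$ is a ring. \qed

\medskip
\nib{Proof of Theorem \ref{exact}.}
Let $n=|V(G)|$. Since $n$ exceeds both $(2k-2)k$ and $(k+2)^2$, Proposition \ref{ramsey} gives cycles of all lengths from $3$ to $2k-1$. Theorem \ref{spectrum} gives all lengths from $2k+1$ to $n$. Suppose there is no cycle of length $2k$. Then $G$ is a ring, with parts $T_i$ of sizes $t_i$.

If $t_i \ge 2$ then $t_{i-1}+t_i+t_{i+1} \le 2k-1$. For otherwise we could choose $2k$ vertices of $T_{i-1} \cup T_i \cup T_{i+1}$, including two vertices $x,y \in T_i$. We could then pass from $x$ to $y$ through the other chosen vertices of $T_{i-1} \cup T_i$, and return through those of $T_{i+1}$, obtaining a cycle of length $2k$.

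It follows that $t_i+t_{i+1} \le 2k-2$ for every $i$. If some part is a single vertex, then grouping the others into $k$ consecutive pairs gives $n \le 1+k(2k-2)$. If not, then summing over all consecutive triples gives $3n \le (2k+1)(2k-1)$. In both cases $n<2k^2-2k+2$, a contradiction. \qed

\section{Concluding remarks}

Theorem \ref{main} falls short of the linear bound that Keevash and Sudakov asked for by a factor of $\log^4 k$, so their question remains open in its original form. The four logarithms in our proof come from the number of classes and the random projection in Lemma \ref{poincare}, and from the exponent $p$ and the choice of $\eps$ in Lemma \ref{link}. Some of them may well be avoidable. However, all our routes move in one direction along the path, and we expect that a linear bound will require routes that change direction many times.

It would also be interesting to know whether Theorem \ref{exact} holds for every $k \ge 2$. Finally, we have not tried to weaken the hypothesis $n \ge k^2$ in Theorem \ref{spectrum}. This suggests a stronger form of the question from \cite{KS}.

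\medskip
\nib{Question.} Is there a constant $C$ such that every Hamiltonian graph with independence number at most $k$ and $n \ge Ck$ vertices has cycles of all lengths from $2k+1$ to $n$?

\end{document}
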